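\documentclass[11pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\M}{\mathbb M}
\newcommand{\GY}{\mathcal{GY}}
\newcommand{\e}{\varepsilon}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\sgn}{sgn}

\title[Young measures generated by immersions and embeddings]{Nondegenerate gradient Young measures generated by immersions and by embeddings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the generation of gradient Young measures on $m\times n$ matrices, $2\le n<m$, by immersions and by embeddings. Nair, Padilla-Garza and Picchi Scardaoni proved a generation theorem by immersions for $3\times2$ matrices, $1<p<\infty$, and energies that blow up like a power of the area Jacobian. We extend it to all dimensions, to $1\le p\le\infty$ and to every rate of blow-up, and we show that convex constraints on the induced metric can be met exactly. We then prove that the generating maps can be made injective if $m>2n$ or $p<\lfloor m/2\rfloor$. This fails if $m\le2n$ and $p>\lfloor m/2\rfloor$, even for a homogeneous measure whose underlying deformation is the flat inclusion. For surfaces, every exponent and every target dimension is settled. As applications, we obtain the Young measure membrane limit under much weaker growth conditions, and we exhibit a flat state of finite energy that injective deformations cannot reach.
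\end{abstract}
\maketitle

\section{Introduction}

The nonlinear membrane energy was derived from three-dimensional elasticity by Le Dret and Raoult~\cite{LDR}. Their result was extended to orientation-preserving deformations by Ben Belgacem~\cite{BB} and by Anza Hafsa and Mandallena~\cite{AM}, and to incompressible ones by Conti and Dolzmann~\cite{CD}. In all these works the limit density is a quasiconvex envelope, which does not record the oscillations of the gradients. Freddi and Paroni~\cite{FP} retained the oscillations by computing the limit in a space of Young measures.

Nair, Padilla-Garza and Picchi Scardaoni~\cite{NPP} recently combined the Young measure approach with the constraint $\det\nabla f>0$. Their main result is a generation theorem. Let $1<p<\infty$, $q>0$, $J(F)=\sqrt{\det F^TF}$ and $\Phi(F)=|F|^p+J(F)^{-q}$. If a $p$-gradient Young measure on $\R^{3\times2}$ integrates $\Phi$, then it is generated by piecewise affine or smooth immersions along which $\Phi$ is equiintegrable. They point out that the case $p=\infty$ is not covered, and that their constraint is local, as opposed to global injectivity.

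We address both points. Theorem~\ref{thm:imm} gives generation by immersions for all $2\le n<m$ and $1\le p\le\infty$. The integrand may blow up at any rate near the degenerate matrices, and its growth is restricted only along conformal matrices. The theorem also preserves two-sided bounds on the singular values with no loss in the constants.

Theorem~\ref{thm:emb} determines when immersions can be replaced by embeddings. For $m\le2n$ the threshold is $p=\lfloor m/2\rfloor$. It is not surprising that injectivity fails when the underlying deformation crosses itself. We show that above the threshold it can also fail for purely microscopic reasons: there is a homogeneous measure with flat barycenter, compactly supported in the matrices of full rank, that no injective sequence generates. In the physical case $(n,m)=(2,3)$ this happens for every $p$. One borderline case is left open, namely $p=\lfloor m/2\rfloor\ge2$ with $m<2n$. It occurs only for $n\ge3$.

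The proof of Theorem~\ref{thm:imm} replaces the origami construction of~\cite{NPP} by the theorem of Nash and Kuiper~\cite{Nash,Kuiper}, which also underlies the study of crumpling by Conti and Maggi~\cite{CM}. The main new ingredient of the paper is Proposition~\ref{prop:rigid}. It provides a periodic map that can be recovered from its Young measure: every generating sequence has blow-ups converging to that map. The map is a variant of \v Sver\'ak's example~\cite{Sverak}; a version with square waves, due to James, is described in~\cite{MullerNotes}. We identify it as the extremal of a sharp multilinear inequality, using a measure on blow-ups in the spirit of tangent measure distributions~\cite{MP}.

Gradient Young measures with determinant or injectivity constraints have been studied for square matrices, see~\cite{KRW,BK}. Interpenetration in dimension reduction is considered for plates in~\cite{OR} and for planar rods in~\cite{BCHK}. Our use of linking numbers follows Hencl and Mal\'y~\cite{HM}, in whose theorem on the sign of the Jacobian the integer part of half the dimension also appears; see~\cite{CHT} for counterexamples below that exponent. Our construction below the threshold uses skeleta and dual skeleta, as in the approximation theory of Sobolev maps~\cite{Bethuel}.

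Section~\ref{sec:main} states the results and Section~\ref{sec:prelim} lists the tools that we quote. Section~\ref{sec:imm} treats immersions. Sections~\ref{sec:flex} and~\ref{sec:rigid} prove the positive and the negative result on embeddings. Section~\ref{sec:gamma} contains the application to membranes.

\section{Main results}\label{sec:main}

\subsection*{Notation}
Throughout, $2\le n<m$ and $\Omega\subset\R^n$ is a bounded Lipschitz domain. We write $\M=\R^{m\times n}$, with the Frobenius norm, and $\M_*$ for the matrices of rank $n$. The flat inclusion is $\iota(x)=(x,0)$, and $g_u=\nabla u^T\nabla u$ is the metric induced by $u$. Symmetric matrices are ordered as quadratic forms. Maps of class $C^1$ or $C^\infty$ on a compact set are restrictions of such maps from a neighborhood. An \emph{immersion} is a $C^1$ map $\bar\Omega\to\R^m$ with gradient in $\M_*$ everywhere, and an \emph{embedding} is an injective immersion.

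\subsection{Nondegenerate Young measures}

A sequence $\{u_k\}$ \emph{generates} the family of probability measures $\nu=(\nu_x)_{x\in\Omega}$ if $f(\nabla u_k)$ converges weakly* in $L^\infty$ to $x\mapsto\langle\nu_x,f\rangle$ for all $f\in C_c(\M)$. We write $\nu\in\GY^p$ if $\nu$ is generated by a sequence that converges weakly in $W^{1,p}(\Omega,\R^m)$ (weakly* if $p=\infty$).

\begin{definition}
A measure $\nu\in\GY^p$ is \emph{nondegenerate} if $\nu_x(\M_*)=1$ for a.e.\ $x$. A Carath\'eodory function $\Phi:\Omega\times\M_*\to[0,\infty)$ is \emph{$p$-admissible} if it is bounded on $\Omega\times K$ for each compact $K\subset\M_*$ and, when $p<\infty$,
\begin{equation}\label{eq:conf}
\Phi(x,F)\le Ct^p\qquad\text{whenever }F^TF=t^2I,\ t\ge1.
\end{equation}
\end{definition}

For example, $|F|^p+J^{-q}$ and $|F|^p+e^{1/J}+e^{|F|^n/J}$ are $p$-admissible.

\begin{theorem}\label{thm:imm}
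\begin{enumerate}[(i)]
\item Let $1\le p\le\infty$, let $\nu\in\GY^p$ be nondegenerate, and let $\Phi$ be $p$-admissible with $\int_\Omega\langle\nu_x,\Phi(x,\cdot)\rangle\,dx<\infty$. Then $\nu$ is generated by smooth immersions $u_k$ such that $\{|\nabla u_k|^p\}$ is equiintegrable ($\{\nabla u_k\}$ is uniformly bounded if $p=\infty$), $\{\Phi(\cdot,\nabla u_k)\}$ is equiintegrable, and
\[
\int_\Omega\Phi(x,\nabla u_k)\,dx\to\int_\Omega\langle\nu_x,\Phi(x,\cdot)\rangle\,dx.
\]
The $u_k$ may instead be taken piecewise affine on finite triangulations, with gradients in $\M_*$.
\item Let $\mathcal G$ be a compact convex set of positive definite matrices, and let $\nu\in\GY^1$ satisfy $\supp\nu_x\subset\{F:F^TF\in\mathcal G\}$ for a.e.\ $x$. Then $\nu$ is generated by $C^1$ immersions with $g_{u_k}\in\mathcal G$ everywhere. If $\mathcal G$ has interior points, they can be taken smooth.
\end{enumerate}
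\end{theorem}

Part (i) contains the generation results of~\cite{NPP}. In part (ii), the choice $\mathcal G=\{a^2I\le S\le b^2I\}$ keeps all singular values in $[a,b]$. The choice $\mathcal G=\{I\}$ shows that gradient Young measures supported on linear isometries are generated by $C^1$ isometric immersions.

\subsection{Generation by embeddings}

\begin{theorem}\label{thm:emb}
Let $1\le p\le\infty$ and $d=\lfloor m/2\rfloor$.
\begin{enumerate}[(i)]
\item If $m>2n$, or $p<d$, or $m=2n$ and $p=n$, then the maps in Theorem~\ref{thm:imm}(i) can be chosen injective. If $m>2n$, so can those in Theorem~\ref{thm:imm}(ii).
\item Let $m\le2n$. There is a homogeneous measure $\nu^*\in\GY^\infty$, compactly supported in $\M_*$ and with barycenter $\nabla\iota$, with the following property. If $p>d$, or $p=d=1$, then no sequence of continuous injective maps converging weakly (weakly*) in $W^{1,p}(\Omega,\R^m)$ generates $\nu^*$.
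\end{enumerate}
\end{theorem}

For $n=2$ this is a complete answer. Theorem~\ref{thm:imm}(i) holds with embeddings for no $p$ if $m=3$, exactly for $p\le2$ if $m=4$, and for all $p$ if $m\ge5$.

\subsection{Application to membrane theory}

Let $n=2$, $m=3$, $1<p<\infty$ and $\Omega_1=\Omega\times(-\frac12,\frac12)$. Write $x=(x',x_3)$, $\nabla'=(\partial_1,\partial_2)$ and $\nabla_\e=(\nabla',\e^{-1}\partial_3)$. Let $W:\Omega\times\R^{3\times3}\to[0,\infty]$ be measurable in $x'$ and continuous in $F$, and set $W_0(x',\bar F)=\inf_zW(x',(\bar F|z))$. We assume:
\begin{enumerate}[(W1)]
\item $W=\infty$ where $\det F\le0$, and $W$ is bounded on $\Omega\times K$ for each compact $K\subset\{\det>0\}$;
\item $W(x',F)\ge c|F|^p-C$ with $c>0$;
\item $W_0$ satisfies \eqref{eq:conf}.
\end{enumerate}
These conditions follow from the two-sided bound $W\asymp|F|^p+(\det F)^{-s}$ assumed in~\cite{NPP}. For $f\in W^{1,p}(\Omega_1,\R^3)$ put
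\[
E_\e[f]=\int_{\Omega_1}W(x',\nabla_\e f)\,dx,\qquad \nu[f]_{x'}=\int_{-1/2}^{1/2}\delta_{\nabla'f(x',x_3)}\,dx_3.
\]
Let $\mathcal E_0[\nu]=\int_\Omega\langle\nu_{x'},W_0(x',\cdot)\rangle\,dx'$ for $\nu\in\GY^p$, and $\mathcal E_0[\nu]=\infty$ otherwise.

\begin{theorem}[$\Gamma$-convergence]\label{thm:gamma}
Let $\e_k\to0$.
\begin{enumerate}[(i)]
\item If $\sup_kE_{\e_k}[f_k]<\infty$, then a subsequence of $\nu[f_k]$ converges weakly* to a nondegenerate $\nu\in\GY^p$.
\item If $\nu[f_k]\to\nu$ weakly*, then $\liminf E_{\e_k}[f_k]\ge\mathcal E_0[\nu]$.
\item If $\mathcal E_0[\nu]<\infty$, there are smooth $f_k$ with $\nu[f_k]\to\nu$ weakly* and $E_{\e_k}[f_k]\to\mathcal E_0[\nu]$.
\end{enumerate}
\end{theorem}

\begin{corollary}\label{cor:inj}
The measure $\nu^*$ has flat barycenter and $\mathcal E_0[\nu^*]<\infty$. However, if $f_k$ are continuous and injective and $\nu[f_k]\to\nu^*$ weakly*, then $E_{\e_k}[f_k]\to\infty$.
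\end{corollary}

Thus, under global injectivity, the Young measure limit is not obtained from $\mathcal E_0$ by restricting the underlying deformation.

\section{Preliminary results}\label{sec:prelim}

We use the standard theory of Young measures~\cite{MullerNotes,KP}. In particular, a perturbation of the gradients that tends to zero in measure does not change the generated measure. For $p<\infty$, every $\nu\in\GY^p$ has a generating sequence with $|\nabla u_k|^p$ equiintegrable~\cite{FMP}. We also quote three theorems.

\begin{theorem}[Nash--Kuiper \cite{Nash,Kuiper}]\label{thm:NK}
Let $g$ be a continuous Riemannian metric on $\bar\Omega$, and let $v$ be an immersion (embedding) with $g_v<g$. Then $v$ is a uniform limit of $C^1$ immersions (embeddings) $u$ with $g_u=g$.
\end{theorem}

\begin{theorem}[M\"uller \cite{Muller}]\label{thm:muller}
Let $K$ be a compact convex set of matrices. Suppose that $u_k\rightharpoonup u$ in $W^{1,1}$ on a bounded Lipschitz domain, and that $\dist(\nabla u_k,K)\to0$ in $L^1$. Then there are Lipschitz maps $v_k$, equal to $u$ on the boundary, with $|\{\nabla v_k\ne\nabla u_k\}|\to0$ and $\|\dist(\nabla v_k,K)\|_\infty\to0$.
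\end{theorem}

Let $H=\{(\xi_0,\dots,\xi_n)\in(\R^N)^{n+1}:\sum\xi_i=0\}$. We normalize its Lebesgue measure so that $\int_H\prod\hat f_i(\xi_i)=\int_{\R^N}\prod f_i$.

\begin{theorem}[Coifman--Meyer \cite{CoM,GT}]\label{thm:CM}
If $M$ is smooth and $0$-homogeneous on $H\setminus\{0\}$, then $|\int_HM\prod\hat f_i(\xi_i)|\le C_M\prod\|f_i\|_{L^{n+1}}$ for all Schwartz functions $f_0,\dots,f_n$.
\end{theorem}

Finally, we record a general position lemma.

\begin{lemma}\label{lem:gp}
Let $Z$ be a manifold of dimension less than $m$, and let $f:Z\to\R^m$ and $z:Z\to\R^n\setminus\{0\}$ be smooth. For a.e.\ $P\in\M$, the map $f+Pz$ has no zero.
\end{lemma}
\begin{proof}
The set $\{(\zeta,P):f(\zeta)+Pz(\zeta)=0\}$ is a manifold of dimension less than $mn$, so its projection to $\M$ is null.
\end{proof}

Take $f=u(x)-u(y)$ and $z=x-y$. We see that for $m>2n$ a smooth immersion becomes an embedding after adding a small generic linear map.

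\section{Proof of Theorem \ref{thm:imm}}\label{sec:imm}

\subsection{Prescribing the metric}

In Theorem~\ref{thm:NK} the initial map need not be an immersion. This is due to Gromov~\cite[\S2.4.9]{Gromov}; we include a short deduction.

\begin{lemma}\label{lem:metric}
Let $v\in C^1(\bar\Omega,\R^m)$ and let $g$ be continuous with $g_v<g$. There are $C^1$ maps $u_j\to v$ uniformly with $g_{u_j}=g$. They can be taken to be embeddings if $v$ is an embedding or $m>2n$. For every measurable $E\subset\Omega$,
\begin{equation}\label{eq:L2}
\int_E|\nabla u_j-\nabla v|^2\,dx\to\int_E\tr(g-g_v)\,dx.
\end{equation}
\end{lemma}
\begin{proof}
Choose an integer $N$ with $g_v<g':=(\frac N{N+1})^2g$. We claim that, for $0\le j\le N$, the map $\frac jNv$ is a uniform limit of immersions $w$ with $g_w<(\frac{j+1}N)^2g'$.

For $j=0$, take small multiples of $\iota$. Given such a $w$, Theorem~\ref{thm:NK} gives a nearby $w'$ with $g_{w'}=(\frac{j+1}N)^2g'$. By the triangle inequality,
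\[
0<\big|\nabla(w'+v/N)\,\xi\big|<\tfrac{j+2}N|\xi|_{g'}\qquad\text{for }\xi\ne0.
\]
This proves the claim for $j+1$. For $j=N$ we obtain immersions near $v$ with $g_w<g$, which can be perturbed to embeddings if $m>2n$. Apply Theorem~\ref{thm:NK} once more. If $v$ is an embedding, apply it directly to $v$.

Finally, $\nabla u_j\to\nabla v$ weakly* and $|\nabla u_j|^2=\tr g$. Expanding the square gives \eqref{eq:L2}.
\end{proof}

Taking $g=g_v+\e I$ and smoothing, we recover the density of smooth immersions in $W^{1,p}$ for $p<\infty$, a theorem of Gromov and Eliashberg~\cite{GE}.

\subsection{Generation with convergence of the energy}

\begin{proof}[Proof of Theorem~\ref{thm:imm}(i)]
Choose smooth maps $v_k$ generating $\nu$, with $|\nabla v_k|^p$ equiintegrable (with bounded gradients if $p=\infty$). Put $t_k=1+|\nabla v_k|$. By admissibility there is an equiintegrable sequence $b_k$ such that $\Phi(x,F)\le b_k(x)$ whenever $F^TF=t_k(x)^2I$. Let
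\[
K_j=\{F:j^{-2}I\le F^TF\le j^2I\},\qquad E_{jk}=\{x\in\bar\Omega:\nabla v_k(x)\in K_j\}.
\]

Fix $j,k$ and $0<\e<1$. Choose a continuous $\chi:\bar\Omega\to[0,1]$ that equals $1$ on $E_{jk}$, vanishes outside $E_{j+1,k}$, and satisfies $|\{\chi>0\}\setminus E_{jk}|<\e$. The metric
\[
g=\chi\,(g_{v_k}+\e I)+(1-\chi)\,t_k^2I
\]
satisfies $g_{v_k}<g\le t_k^2I$. Lemma~\ref{lem:metric} gives $u$ with $g_u=g$ and $\int_{E_{jk}}|\nabla u-\nabla v_k|^2\le C\e$.

Where $\chi=0$ we have $\Phi(x,\nabla u)\le b_k$. Where $\chi>0$, the gradient $\nabla u$ lies in a compact subset of $\M_*$ that depends only on $j$. By dominated convergence, a small enough $\e$ therefore gives an immersion $u_{jk}$ with
\begin{gather*}
|\nabla u_{jk}|\le\sqrt n\,t_k,\qquad\int_{E_{jk}}|\nabla u_{jk}-\nabla v_k|^2\le\frac1k,\\
\int_\Omega\Phi(x,\nabla u_{jk})\le\int_{E_{jk}}\Phi(x,\nabla v_k)+\int_{\Omega\setminus E_{jk}}b_k+\frac1k.
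\end{gather*}

Let $\eta_j$ be continuous with $1_{K_j}\le\eta_j\le1_{K_{j+1}}$. Then $\eta_j\Phi$ is a bounded Carath\'eodory function on $\Omega\times\M$. Hence
\[
\limsup_k\int_{E_{jk}}\Phi(x,\nabla v_k)\le\int_\Omega\langle\nu_x,\Phi\rangle,\qquad
\limsup_k|\Omega\setminus E_{jk}|\le\int_\Omega\langle\nu_x,1-\eta_{j-1}\rangle.
\]
The last integral tends to zero as $j\to\infty$, because $\nu$ is nondegenerate.

Set $u_k=u_{j(k)k}$ with $j(k)\to\infty$ slowly. Then $\nabla u_k-\nabla v_k\to0$ in measure, so $u_k$ generates $\nu$. Moreover $\limsup\int\Phi(x,\nabla u_k)\le\int\langle\nu_x,\Phi\rangle$. Subtracting the convergent integrals of $\eta_j\Phi$ gives
\[
\limsup_k\int_\Omega\big((1-\eta_j)\Phi\big)(x,\nabla u_k)\le\int_\Omega\langle\nu_x,(1-\eta_j)\Phi\rangle.
\]
The right side tends to zero as $j\to\infty$. This proves equiintegrability and convergence of the energies.

Each $u_k$ can be approximated in $W^{1,\infty}$, on a neighborhood of $\bar\Omega$, by smooth maps and by interpolants on fine regular triangulations. Close enough approximations keep all the stated properties, and they are injective if $u_k$ is.
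\end{proof}

\subsection{Exact constraints}

\begin{proof}[Proof of Theorem~\ref{thm:imm}(ii)]
The set $K=\{F:F^TF\le S\text{ for some }S\in\mathcal G\}$ is compact. It is convex because $F\mapsto|F\xi|^2$ is convex for every $\xi$. By Theorem~\ref{thm:muller}, $\nu$ is generated by maps $v_k$ with $\|\dist(\nabla v_k,K)\|_\infty\to0$. We may take them smooth on $\bar\Omega$: mollify local inward translates and glue with a partition of unity.

Also $\dist(g_{v_k},\mathcal G)\to0$ in measure. Multiply $v_k$ by factors less than $1$ that tend to $1$ slowly. Then
\[
d_k(x)=\inf\{\tr(S-g_{v_k}(x)):S\in\mathcal G,\ S>g_{v_k}(x)\}
\]
is finite everywhere, uniformly bounded, and tends to zero in measure. It is upper semicontinuous, so there are continuous functions $d_k'>d_k$ with $\int d_k'\to0$.

Near each point, a constant $S\in\mathcal G$ satisfies $S>g_{v_k}$ and $\tr(S-g_{v_k})<d_k'$. Since $\mathcal G$ is convex, a partition of unity gives a continuous $g_k:\bar\Omega\to\mathcal G$ with the same two properties. Lemma~\ref{lem:metric} gives $u_k$ with $g_{u_k}=g_k$ and $\|\nabla u_k-\nabla v_k\|_2\to0$.

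If $\mathcal G$ has an interior point, first move $g_k$ slightly towards it, and smooth $u_k$ at the end.
\end{proof}

\section{Proof of Theorem \ref{thm:emb}(i)}\label{sec:flex}

If $m>2n$, Lemma~\ref{lem:metric} produces embeddings and there is nothing more to prove. In the other cases it suffices to choose the maps $v_k$ in the proof of Theorem~\ref{thm:imm}(i) to be embeddings, since Lemma~\ref{lem:metric} then returns embeddings. The next proposition allows this.

\begin{proposition}\label{prop:dense}
Let $m\le2n$. If $1\le p<d$, or if $m=2n$ and $p=n$, then smooth embeddings are dense in $W^{1,p}(\Omega,\R^m)$.
\end{proposition}

By extension, scaling and the density of immersions, it suffices to approximate a smooth immersion $u$ of $Q=[0,1]^n$.

\subsection{The subcritical case}

\begin{proof}[Proof for $p<d$]
For $1/h\in\mathbb N$, let $X_h$ be the $(d-1)$-skeleton of the grid of size $h$ in $Q$. Let $D$ be the set of $x\in Q$ such that $u(x)=u(y)$ for some $y\in Q\setminus\{x\}$. It is compact, because $u$ is uniformly locally injective.

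After adding a small generic linear map, we may assume that $u$ is injective on every $X_h$ and that $|D|=0$. The first property follows from Lemma~\ref{lem:gp} and $2(d-1)<m$. For the second, apply the lemma with $x$ fixed, using $n<m$, and then Fubini's theorem.

For $0<\delta<\frac14$, let $G$ be the compact set of $x\in Q$ for which at most $d-1$ of the numbers $x_i/h$ have distance less than $\delta$ from $\Z+\frac12$. It contains $X_h$.

\textbf{Step 1: Injectivity on $G$.}
Choose a smooth, odd, nondecreasing function $\gamma$ with $\gamma(t+1)=\gamma(t)+1$, with $\gamma=0$ on $[0,\frac12-\delta]$, and with $\gamma(t)\le t$ on $[0,\frac12]$. Put
\[
\Gamma(x)=(h\gamma(x_i/h))_{i},\qquad\Gamma_s=(1-s)\,\mathrm{id}+s\Gamma.
\]
Then $\Gamma(G)\subset X_h$. For $0\le s<1$, the map $\Gamma_s$ is a diffeomorphism that preserves $Q$ and maps $G$ into $G$.

Let $\Lambda\in C_c^\infty(\R^n,[0,1])$ equal $1$ near $D$. Its support can have arbitrarily small measure. For $0<s<1$ define
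\[
\rho(x)=x+s\Lambda(\Gamma(x))\,(\Gamma(x)-x).
\]
With $\gamma_j'=\gamma'(x_j/h)$ and $\mu_j=1-s\Lambda(\Gamma)+s\Lambda(\Gamma)\gamma_j'$, we have
\[
\partial_j\rho=\mu_je_j+s\gamma_j'\,(\partial_j\Lambda)(\Gamma)\,(\Gamma-x).
\]
Here $0<\mu_j\le C_\delta$, $\gamma_j'\le C_\delta\mu_j$ and $|\Gamma-x|\le\sqrt nh$. For $h$ small, independently of $s$, it follows that $\nabla\rho$ is invertible and $|\nabla\rho|\le C_\delta$. Being proper, $\rho$ is a diffeomorphism of $\R^n$, and $\rho(Q)\subset Q$.

The immersion $w=u\circ\rho$ is injective on $G$ when $h$ is small and $s$ is then taken close to $1$. Indeed, suppose $w(x)=w(y)$ for distinct $x,y\in G$. Then $\rho(x),\rho(y)\in D$, so $\Lambda=1$ at $\Gamma(x)$ and $\Gamma(y)$. Hence $\rho(x)$ and $\rho(y)$ are within $(1-s)\sqrt nh$ of $X_h$. But the immersion $u$ is injective on $X_h$, and therefore on a neighborhood of it.

Let $O$ be the union of the grid cubes on which $w\not\equiv u$. Then $\limsup_{h\to0}|O|\le|\supp\Lambda|$.

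\textbf{Step 2: Extension from $G$.}
We claim that some smooth embedding $v_0$ of $Q$ agrees with $w$ on $G$.

There is a smooth path of immersions $w_t$ of $Q$ from $w_0=\iota$ to $w_1=w$. To see this, join $w$ to its linearization at $0$ through the maps $(w(tx)-w(0))/t+tw(0)$, and use that $\M_*$ is connected. Since $2(d-1)+1<m$, Lemma~\ref{lem:gp} allows us to add $t(1-t)Px$, with $P$ small, so that every $w_t$ is injective on $X_h$. By compactness, all $w_t$ are injective on one neighborhood of $X_h$. This neighborhood contains $\Gamma_{s_0}(G)$ for some $s_0<1$.

Now follow the path $\iota\circ\Gamma_s$ for $s$ from $0$ to $s_0$, then the path $w_t\circ\Gamma_{s_0}$, and then $w\circ\Gamma_s$ for $s$ from $s_0$ to $0$. All these maps are immersions that are injective on $G$, so they embed a fixed neighborhood of $G$. The isotopy extension theorem~\cite[Chapter~8]{Hirsch} gives a diffeomorphism $\Psi$ of $\R^m$ with $\Psi\circ\iota=w$ on $G$. Take $v_0=\Psi\circ\iota$.

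\textbf{Step 3: Shrinking the complement of $G$.}
Put $\ell_i(x)=\log|\tan\pi x_i|\in[-\infty,\infty]$. The flow $H_t$ of $\dot x_i=-\frac1{2\pi}\sin2\pi x_i$ preserves the unit grid cubes. It satisfies $\ell_i\circ H_t=\ell_i-t$ and $|\nabla H_t|\le Ce^{|t|}$.

Let $\zeta(x)$ be the average, against a smooth probability density in $y\in[-1,1]^n$, of the $d$-th largest of the numbers $\ell_i(x)-y_i$. Then $\zeta$ is continuous with values in $[-\infty,\infty]$, and $\zeta\circ H_t=\zeta-t$. Locally, $\zeta$ depends only on those $\ell_i$ that are within a bounded distance of $\zeta$. Since $|\nabla\ell_i|=2\pi\cosh\ell_i$, the function $\zeta$ is smooth where it is finite, and $|\nabla\zeta|\le Ce^{|\zeta|}$.

On the unit cube, $e^\zeta$ is bounded by a constant times the inverse distance to a finite union of planes of codimension $d$. Because $p<d$,
\[
I(L):=\int_{[0,1]^n\cap\{\zeta>L\}}e^{p\zeta}\,dx
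\]
is finite and tends to zero as $L\to\infty$.

Given $0<L<L'$, choose a smooth $\tau$ that vanishes on $(-\infty,L]$, is constant near $+\infty$, and satisfies $0\le\tau'<1$ and $L'-\tau(L')\le L+1$. The map $\Theta(x)=H_{\tau(\zeta(x))}(x)$ is smooth. Its Jacobian is $(1-\tau'(\zeta))\det\nabla H_\tau>0$, so it is a diffeomorphism. It is the identity on $\{\zeta\le L\}$, and $|\nabla\Theta|\le Ce^\zeta$ on $\{\zeta>L\}$, with $C$ independent of $L$ and $L'$. It maps $\{\zeta\le L'\}$ into $\{\zeta\le L+1\}$.

Choose $\delta$, depending only on $L$, so that $x\in Q$ and $\zeta(x/h)\le L+1$ imply $x\in G$. The map $v(x)=v_0(h\Theta(x/h))$ is a smooth embedding of $Q$. Where $\zeta(x/h)\le L'$, it equals $w(h\Theta(x/h))$. Estimate this region separately on the cubes outside $O$ and on those in $O$, and then estimate its complement. This gives
\[
\int_Q|\nabla v-\nabla u|^p\le C(u)\,I(L)+C(u,\delta)\,|O|+C(u,v_0)\,I(L').
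\]
The right side becomes arbitrarily small if we choose, in this order, $L$, $\delta$, $\Lambda$, $h$, $s$, $v_0$ and $L'$. Adding a constant to $v$ and using Poincar\'e's inequality finishes the proof.
\end{proof}

\subsection{The critical case $m=2n$}

\begin{proof}[Proof for $m=2n$ and $p=n$]
By general position~\cite{Whitney}, we may assume that $u$ has finitely many double points, all transverse and none on $\partial Q$, and no triple points. Let $u(a)=u(b)$ with $a\ne b$. Join $b$ to a point just outside $Q$ by an embedded arc that avoids the other preimages of double points.

Near the image of the arc, choose tubular coordinates $(y,z)\in\R^n\times\R^n$ with the following properties. The image of the arc is $\{(te_1,0):0\le t\le1\}$. The sheet through $a$ is $\{y=0\}$. The rest of $u(Q)$ lies in $\{z=0\}$ and omits $(e_1,0)$.

Replace the sheet $z\mapsto(0,z)$ by $z\mapsto(\chi(z)e_1,z)$, where $\chi\in C_c^\infty(B_\e,[0,1])$ and $\chi(0)=1$. This removes the double point and creates no new one. A point has zero $n$-capacity in $\R^n$, so the change can be made arbitrarily small in $W^{1,n}$. Repeat for each double point.
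\end{proof}

\section{Proof of Theorem \ref{thm:emb}(ii)}\label{sec:rigid}

\subsection{The microstructure}

Index the coordinates of $\R^m$ by $0,\dots,m-1$. Let $\theta_i=e_i$ for $1\le i\le n$ and $\theta_0=-(e_1+\dots+e_n)$. Up to a factor, the only linear relation among these vectors is $\sum\theta_i=0$. Put
\[
\omega_0=\omega_1=\cos,\qquad\omega_i=\sgn\cos\quad(2\le i\le n).
\]
Define the periodic Lipschitz map $\phi^*:\R^n\to\R^m$ by
\[
\phi^*_i(x)=\int_0^{\theta_i\cdot x}\omega_i(t)\,dt\quad(i\le n),\qquad\phi_i^*=0\quad(i>n).
\]
Let $\sigma$ be the distribution of $\nabla\phi^*$ over a period. For a matrix $F$ with rows $F_i$, put $r_i(F)=F_i\cdot\theta_i/|\theta_i|^2$. The measure $\sigma$ is supported in the compact convex set
\[
K=\{F:\ F_i\in[-1,1]\theta_i\text{ for }i\le n,\quad F_i=0\text{ for }i>n\}.
\]
The first Fourier coefficients of $\cos$ and $\sgn\cos$ are $\frac12$ and $\frac2\pi$. With $\kappa=(2/\pi)^{n-1}$, we obtain
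\begin{equation}\label{eq:moments}
\langle\sigma,r_0^2\rangle=\langle\sigma,r_1^2\rangle=\tfrac12,\qquad\langle\sigma,r_2^2\rangle=1,\qquad\Big\langle\sigma,\prod_{i=0}^nr_i\Big\rangle=\frac\kappa2.
\end{equation}

\begin{lemma}\label{lem:A}
Let $m\le2n$ and $a=(\frac\pi2,\pi,\dots,\pi)$. There is $A\in\M_*$ with $A+\supp\sigma\subset\M_*$ such that $U(x)=Ax+\phi^*(x)$ satisfies $U(a)=U(0)$, and the images of $\nabla U(a)$ and $\nabla U(0)$ together span $\R^m$.
\end{lemma}
\begin{proof}
Note that $\phi^*$ is smooth near $a$ and near $0$. We work in the affine space $\mathcal A=\{A:Aa=-\phi^*(a)\}$, in which $A$ is arbitrary on $a^\perp$. Since $\phi^*(a)\ne0$, some $A\in\mathcal A$ has rank $n$.

The span of the two images contains the image of $\nabla\phi^*(a)-\nabla\phi^*(0)$. The nonzero rows of this matrix are $-\theta_0,-\theta_1,-2\theta_2,\dots,-2\theta_n$. Its image is therefore the hyperplane
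\[
y_0+y_1+\tfrac12(y_2+\dots+y_n)=0\qquad\text{in }\R^{n+1}\times\{0\}.
\]
The span also contains $\nabla U(0)a=\nabla\phi^*(0)a-\phi^*(a)\in\R^{n+1}\times\{0\}$. On this vector the linear form above equals $-\frac{(n-1)\pi}2-1-\sin(\theta_0\cdot a)<0$. Finally, $\nabla U(0)(a^\perp)$ can be any subspace of dimension $n-1\ge m-(n+1)$. So the spanning condition holds for some $A\in\mathcal A$.

Each of these two conditions is the nonvanishing of a polynomial, so both hold on a dense subset of $\mathcal A$. It remains to show that the open condition $A+\supp\sigma\subset\M_*$ holds somewhere in $\mathcal A$.

Fix $A_0\in\mathcal A$ and a matrix $B$ with kernel $\R a$ whose row with index $2$ vanishes. Suppose $(A_0+t_jB+F_j)\xi_j=0$, with $t_j\to\infty$, $F_j\in\supp\sigma$ and $|\xi_j|=1$. Along a subsequence, $\xi_j\to\pm a/|a|$ and $F_j\to F$, so $((A_0+F)a)_2=0$. But $\phi_2^*(a)=0$, so this entry equals $\pm\pi$. Hence $A_0+tB$ works for large $t$.
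\end{proof}

Let $\nu^A$ be the distribution of $\nabla U$. It is generated by $U(kx)/k$, is compactly supported in $\M_*$, and has barycenter $A$. We define $\nu^*$ as its image under left multiplication by an invertible matrix taking $A$ to $\nabla\iota$. Such a multiplication preserves injectivity, so it suffices to study $\nu^A$.

\subsection{Rigidity of generating sequences}

For Corollary~\ref{cor:inj} we allow extra variables. Let $N\ge n$. We regard $\phi^*$ and $U$ as maps on $\R^N$ that do not depend on $x_{n+1},\dots,x_N$, and we extend vectors and matrices by zeros. The blow-ups of a map $\phi$ are
\[
\phi^{x,\rho}(y)=\frac{\phi(x+\rho y)-\phi(x)}\rho.
\]

\begin{proposition}\label{prop:rigid}
Let $Q\subset\R^N$ be a box. Let $\phi_k:\R^N\to\R^m$ be uniformly Lipschitz and zero outside $Q$, and suppose that $|Q|^{-1}\int_Qf(\nabla\phi_k)\to\langle\sigma,f\rangle$ for every continuous $f$. Let $z_k\ge0$ tend to zero in $L^1(\R^N)$. Then, along a subsequence, there are $x_k$ and $\rho_k>0$ such that
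\[
\phi_k^{x_k,\rho_k}\to\phi^*\ \text{ locally uniformly},\qquad z_k(x_k+\rho_k\,\cdot)\to0\ \text{ in }L^1_{\rm loc}.
\]
\end{proposition}

\begin{proof}
Rescale so that $|Q|=1$. We may assume that $z_k\ge\dist(\nabla\phi_k,K)$, since this function tends to zero in $L^1$.

\textbf{Step 1: A measure on blow-ups.}
Let $\mathcal X$ be the set of maps $\psi:\R^N\to\R^m$ with $\psi(0)=0$ and Lipschitz constant at most $\sup_k\mathrm{Lip}\,\phi_k$. It is compact under locally uniform convergence. Let $\mathcal X'$ be the open subset of nonlinear maps. Let $\Pi_k$ be the image of $dx\,d\rho/\rho$ under $(x,\rho)\mapsto\phi_k^{x,\rho}$. It is invariant under the translations $\tau_y\psi=\psi^{y,1}$ and the dilations $\psi\mapsto\psi^{0,t}$.

For a Schwartz function $b$ of mean zero, Plancherel's theorem gives
\begin{equation}\label{eq:LP}
\int_0^\infty\!\!\int_{\R^N}\Big|\int f(x+\rho y)b(y)\,dy\Big|^2\,dx\,\frac{d\rho}\rho\le C_b\|f\|_2^2.
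\end{equation}
A compact set $\mathcal C\subset\mathcal X'$ is covered by finitely many sets $\{|\int b\,\nabla\psi|>1\}$, with $b\in C_c^\infty$ of mean zero. Hence $\sup_k\Pi_k(\mathcal C)<\infty$. Along a subsequence, $\Pi_k$ converges vaguely on $\mathcal X'$ to a Radon measure $\Pi$, which is invariant under translations and dilations.

Let $B$ be a ball of radius $r$. Applying \eqref{eq:LP} to the restriction of $\nabla\phi_k$ to a fixed multiple of $B$ gives the Carleson estimate
\[
\int_0^r\!\!\int_B1_{\mathcal C}(\phi_k^{x,\rho})\,dx\,\frac{d\rho}\rho\le C_{\mathcal C}|B|.
\]
Fix $R\ge1$ and $\eta>0$, and call $(x,\rho)$ bad if $\int_{B(x,R\rho)}z_k>\eta\rho^N$. By Vitali's lemma, there are disjoint balls $B_j$ from this family such that every ball of the family lies in some $5B_j$. The bad pairs with $\phi_k^{x,\rho}\in\mathcal C$ therefore have measure at most $C\sum|B_j|\le C(\mathcal C,R,\eta)\|z_k\|_1$, which tends to zero.

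On the other hand, every neighborhood of a point of $\supp\Pi$ has $\Pi_k$-measure bounded below for large $k$. By a diagonal argument, every $\psi\in\supp\Pi$ is a limit of blow-ups $\phi_k^{x_k,\rho_k}$ with $z_k(x_k+\rho_k\cdot)\to0$ in $L^1_{\rm loc}$. \emph{It remains to prove that $\phi^*\in\supp\Pi$.}

Since $K$ is closed and convex, each $\psi\in\supp\Pi$ has $\nabla\psi\in K$ a.e. Thus $\psi$ is determined by functions $w_0,\dots,w_n:\R\to[-1,1]$ through
\[
\nabla\psi_i(x)=w_i(\theta_i\cdot x)\,\theta_i.
\]
The translation $\tau_y$ shifts $w_i$ by $\theta_i\cdot y$. These shifts are arbitrary, subject to having sum zero.

\textbf{Step 2: Moments of $\Pi$.}
For real $\beta\in C_c^\infty(0,\infty)$, let $\beta(D)$ be the Fourier multiplier with $\beta(D)e^{\mathrm i\lambda t}=\beta(\lambda)e^{\mathrm i\lambda t}$. On $\supp\Pi$ put $R_i^\beta=(\beta(D)w_i)(0)$. We claim that
\begin{align}
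\int|R_i^\beta|^2\,d\Pi&\le\frac12\langle\sigma,r_i^2\rangle\int_0^\infty\beta^2\,\frac{d\lambda}\lambda,\label{eq:bessel}\\
\operatorname{Re}\int\prod_{i=0}^nR_i^{\beta_i}\,d\Pi&=\frac\kappa4\int_0^\infty\prod_{i=0}^n\beta_i\,\frac{d\lambda}\lambda.\label{eq:multi}
\end{align}

Choose real $B_i\in C_c^\infty(\R^N\setminus\{0\})$ with $B_i(\lambda\theta_i)=\beta_i(\lambda)$ for all $\lambda\in\R$. The formula $R_i(\psi)=(B_i(D)\,r_i(\nabla\psi))(0)$ extends $R_i^{\beta_i}$ to a continuous function on $\mathcal X$ that vanishes on linear maps. With $r_{ik}=r_i(\nabla\phi_k)$, we have $R_i(\phi_k^{x,\rho})=(B_i(\rho D)r_{ik})(x)$.

Let $P_i$ be the orthogonal projection onto $\theta_i^\perp$, and put $s_{ik}=P_i\nabla(\phi_k)_i$. Then $s_{ik}\to0$ in every $L^q$ with $q<\infty$, and
\begin{equation}\label{eq:curl}
P_i\xi\ \hat r_{ik}(\xi)=\frac{\xi\cdot\theta_i}{|\theta_i|^2}\,\hat s_{ik}(\xi).
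\end{equation}

By Plancherel's theorem, $\int|R_i|^2d\Pi_k$ is the integral of $|\hat r_{ik}|^2$ against the continuous $0$-homogeneous function $\int B_i(\rho\xi)^2d\rho/\rho$. Since $r_{ik}$ is real, this function can be replaced by its even part, which equals $\frac12\int\beta_i^2d\lambda/\lambda$ on $\R\theta_i$. By \eqref{eq:curl}, the mass of $|\hat r_{ik}|^2$ outside any conical neighborhood of $\R\theta_i$ tends to zero. Lower semicontinuity under vague convergence now gives \eqref{eq:bessel}.

For \eqref{eq:multi}, put $I=\int\prod\beta_i\,d\lambda/\lambda$ and $M(\xi)=\int\prod B_i(\rho\xi_i)\,d\rho/\rho$ for $\xi\in H\setminus\{0\}$. If $\phi_k$ is smooth, then
\[
2\operatorname{Re}\int\prod_iR_i\,d\Pi_k-I\int\prod_ir_{ik}\,dx=\int_H\big(M(\xi)+M(-\xi)-I\big)\prod_i\hat r_{ik}(\xi_i).
\]
The symbol on the right is smooth and $0$-homogeneous. It vanishes on the line $\R(\theta_0,\dots,\theta_n)$, which is exactly the common kernel in $H$ of the maps $\xi\mapsto P_i\xi_i$. By Hadamard's lemma on the unit sphere, the symbol equals $\sum_iM_i(\xi)\cdot P_i\xi_i/|\xi|$ for smooth $0$-homogeneous vector fields $M_i$.

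By \eqref{eq:curl} and Theorem~\ref{thm:CM}, the left side is thus bounded by $C\sum_i\|s_{ik}\|_{L^{n+1}}$. This bound extends to Lipschitz $\phi_k$ by mollification and \eqref{eq:LP}. By \eqref{eq:moments}, we get $\operatorname{Re}\int\prod R_i\,d\Pi_k\to I\kappa/4$.

We may pass to $\Pi$ in this integral. Indeed, $\{|R_2|\ge\e\}$ is compact in $\mathcal X'$. Its complement contributes at most $C\e\int|R_0R_1|\,d\Pi_k\le C\e$, and the same bound holds for $\Pi$. This proves \eqref{eq:multi}.

\textbf{Step 3: The functions $w_2,\dots,w_n$ are square waves.}
Fix $\beta$ with $\int\beta^2d\lambda/\lambda=1$, and a real $\alpha\in C_c^\infty(0,\infty)$ equal to $1$ on $\supp\beta$. Put $T=R_0^\beta$ and $S=R_1^\beta$. With norms taken in $L^2(\Pi)$, Step 2 gives
\begin{equation}\label{eq:sat}
\|S\|^2\le\frac14,\qquad\|T\|^2\le\frac14,\qquad\operatorname{Re}\int TS\prod_{i\ge2}R_i^\alpha\,d\Pi=\frac\kappa4.
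\end{equation}

The operators $V_tf=f\circ\tau_{te_1}$ form a strongly continuous unitary group on $L^2(\Pi)$. They commute with multiplication by functions of $w'=(w_2,\dots,w_n)$, which ranges over a weak* compact metric space. The spectral theorem gives a finite positive measure $\mathfrak m$ in the variables $(w',\lambda)$ such that
\[
\int f(w')e^{\mathrm i\lambda t}\,d\mathfrak m=\int f(w')\,(V_tS)\,\overline S\,d\Pi
\]
for all bounded Borel $f$. Its mass is $\|S\|^2$. It is carried by $\{\lambda\in\supp\beta\}$, because $V_tS=(\beta(D)w_1)(t)$. It is invariant under shifting any one $w_i$ with $i\ge2$, because $\tau_{te_i}$ preserves $\Pi$ and $S$ and commutes with $V$.

In the integral in \eqref{eq:sat}, translate by $y=\sum_{i\ge2}t_i(e_i-e_1)$. This leaves $T$ unchanged, replaces $S$ by $V_{-\sum t_i}S$, and replaces $R_i^\alpha$ by $(\alpha(D)w_i)(t_i)$. Average over $t_i\in[0,L]$ and apply the Cauchy--Schwarz inequality. By the spectral theorem,
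\begin{equation}\label{eq:CS}
\frac{\kappa^2}{16}\le\|T\|^2\int\prod_{i\ge2}\Big|\frac1L\int_0^L(\alpha(D)w_i)(t)\,e^{-\mathrm i\lambda t}\,dt\Big|^2d\mathfrak m.
\end{equation}
Since $\alpha(\lambda)=1$, dropping $\alpha(D)$ changes each average by $O(1/L)$.

For an integer $j\ge1$, put
\[
c_j(w,\lambda)=\Big|\frac\lambda{2\pi j}\int_{-\pi j/\lambda}^{\pi j/\lambda}w(t)e^{-\mathrm i\lambda t}\,dt\Big|.
\]
For a suitable $\gamma$, this is the average of $w(t)\cos(\lambda t+\gamma)$. Hence $|w|\le1$ implies $c_j\le2/\pi$. Equality holds only if $w(t)=\sgn\cos(\lambda t+\gamma)$ a.e.\ on the interval of integration.

The $i$-th average in \eqref{eq:CS} has modulus at most $\frac1L\int_0^Lc_j(w_i(\cdot+s),\lambda)\,ds+O(j/L)$. Use Jensen's inequality and the invariance of $\mathfrak m$, and let $L\to\infty$. We obtain
\[
\frac{\kappa^2}{16}\le\|T\|^2\int\prod_{i\ge2}c_j(w_i,\lambda)^2\,d\mathfrak m\le\kappa^2\|T\|^2\|S\|^2\le\frac{\kappa^2}{16}.
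\]
Equality holds throughout, for every $j$. Thus $\|S\|^2=\|T\|^2=\frac14$. Moreover, for $\mathfrak m$-a.e.\ $(w',\lambda)$, all of $w_2,\dots,w_n$ are square waves of frequency $\lambda$ on the whole line.

Let $E\subset\supp\Pi$ be the invariant Borel set on which
\[
w_i(t)=\sgn\cos(\lambda t+\gamma_i)\qquad(2\le i\le n)
\]
for a common frequency $\lambda=\lambda(\psi)>0$ and some phases $\gamma_i$. We have shown that $S=0$ a.e.\ outside $E$, and that $V_tS=e^{\mathrm i\lambda(\psi)t}S$ in $L^2(\Pi)$.

Apply this to a countable family of functions $\beta$ with no common zero in $(0,\infty)$. For a.e.\ $\psi\in E$, the Fourier transform of $w_1$ is then supported in $\{0,\pm\lambda(\psi)\}$. The indices $0$ and $1$ play symmetric roles. Since $|w_i|\le1$, we conclude that a.e.\ on $E$
\[
w_i(t)=b_i+a_i\cos(\lambda t+\gamma_i),\qquad a_i\ge0,\quad|b_i|+a_i\le1\qquad(i=0,1).
\]

\textbf{Step 4: Amplitudes and phases.}
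The image of $\Pi|_E$ under $\psi\mapsto\lambda(\psi)$ is locally finite on $(0,\infty)$ and dilation invariant. It therefore equals $c_*\,d\lambda/\lambda$ for some $c_*\ge0$.

Average $|R_2^\beta|^2$ over shifts of $w_2$, and use Fatou's lemma and Parseval's identity. Together with \eqref{eq:bessel}, this gives
\[
\frac12\ge\int_E|R_2^\beta|^2\,d\Pi\ge\int_E\sum_{j\ge1}|\hat\omega_2(j)|^2\beta(j\lambda)^2\,d\Pi=\frac{c_*}2.
\]
On the other hand,
\[
\frac14=\|S\|^2=\frac14\int_Ea_1^2\,\beta(\lambda)^2\,d\Pi\le\frac{c_*}4.
\]
Hence $c_*=1$. Also $a_1=1$, and so $b_1=0$, a.e.\ on $E\cap\{\beta(\lambda)\ne0\}$. In the same way, $a_0=1$ and $b_0=0$ there.

For such a $\psi$, the function $y\mapsto(TS\prod_{i\ge2}R_i^\alpha)(\tau_y\psi)$ is periodic and bounded by $C\beta(\lambda)^2$. Its mean is $\frac\kappa4\beta(\lambda)^2e^{\mathrm i\sum\gamma_i}$. Averaging \eqref{eq:sat} over translations yields
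\[
\int_E\beta(\lambda)^2\cos\Big(\sum_{i=0}^n\gamma_i\Big)\,d\Pi=1=\int_E\beta(\lambda)^2\,d\Pi.
\]
Thus some $\psi\in\supp\Pi$ has $w_i(t)=\omega_i(\lambda t+\gamma_i)$ for all $i$, with $\sum\gamma_i\in2\pi\Z$. A translation and a dilation take $\psi$ to $\phi^*$. Since $\supp\Pi$ is invariant, it contains $\phi^*$.
\end{proof}

\subsection{Self-intersections}

Theorem~\ref{thm:emb}(ii) is the case $N=n$ of the next proposition, applied on a cube contained in $\Omega$.

\begin{proposition}\label{prop:cross}
Let $m\le2n$, and let $p>d$ or $p=d=1$. Let $Q\subset\R^N$ be a box. Suppose that $u_k$ are continuous, that $u_k\to Ax$ weakly (weakly*) in $W^{1,p}(Q,\R^m)$, and that
\[
\frac1{|Q|}\int_Qf(\nabla u_k)\to\langle\nu^A,f\rangle\qquad\text{for all }f\in C_c.
\]
Then the maps $u_k$ are not all injective.
\end{proposition}
\begin{proof}
Choose $q\in(d,p)$, or $q=1$ if $p=1$. Then $|\nabla u_k|^q$ is equiintegrable. Apply Theorem~\ref{thm:muller} to $u_k-Ax$ and $K$, and extend the resulting maps $\phi_k$ by zero. We have
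\[
z_k:=1_Q\,|\nabla u_k-A-\nabla\phi_k|^q\to0\quad\text{in }L^1.
\]
Let $x_k,\rho_k$ be given by Proposition~\ref{prop:rigid}, and fix $R>|a|+1$.

For large $k$ we have $B(x_k,R\rho_k)\subset Q$. Otherwise the limit $\phi^*$ would be constant on a half-space. By Poincar\'e's inequality, there are constants $c_k$ such that $v_k(y)=u_k(x_k+\rho_ky)/\rho_k-c_k$ satisfies
\[
v_k-(Ay+\phi_k^{x_k,\rho_k})\to0\quad\text{in }W^{1,q}(B_R).
\]
The map in parentheses converges uniformly to $U$. Let $\Sigma\subset B_R$ be a compact smooth submanifold of dimension at most $d$. By Fubini's theorem and the Sobolev embedding on $\Sigma$, a subsequence of $v_k$ converges uniformly to $U$ on almost every small translate of $\Sigma$.

Suppose first that $m=2n$, so that $d=n$. Let $\Sigma_1,\Sigma_2$ be small disjoint closed $n$-balls in $\R^n\times\{0\}$, centered at $a$ and $0$. By Lemma~\ref{lem:A}, the map $(x,y)\mapsto U(x)-U(y)$ on $\Sigma_1\times\Sigma_2$ has degree $\pm1$ at the origin. This persists under small translations of the balls and under uniformly small perturbations. Hence $v_k$ is not injective for large $k$ in the subsequence.

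Suppose now that $m<2n$, so that $d+1\le n$ and $m-d\le n$. Since the images of $\nabla U(a)$ and $\nabla U(0)$ span $\R^m$, they contain subspaces $E_1$ and $E_2$, of dimensions $d+1$ and $m-d$, with $E_1+E_2=\R^m$. The intersection $E_1\cap E_2$ is a line, spanned by a unit vector $e$. The unit spheres of $E_1$ and $E_2$ centered at $e/2$ and $-e/2$ are disjoint and have linking number $\pm1$. Their dimensions are $d$ and $m-d-1\le d$.

Pull these spheres back to $\R^n$ by $\nabla U(a)$ and $\nabla U(0)$, shrink them by a common small factor, and place them near $a$ and $0$. We obtain spheres $\Sigma_1,\Sigma_2$, lying in disjoint balls, whose images under $U$ are linked. After a small generic translation, their images under $v_k$ are also linked for large $k$ in the subsequence. Therefore $v_k(\Sigma_2)$ meets the image under $v_k$ of the disc bounded by $\Sigma_1$. So $v_k$ is not injective, and neither is $u_k$.
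\end{proof}

\section{Proof of Theorem \ref{thm:gamma} and Corollary \ref{cor:inj}}\label{sec:gamma}

\begin{proof}[Proof of Theorem~\ref{thm:gamma}]
The scheme is that of~\cite{FP,NPP}. The function $W_0(x',\cdot)$ is upper semicontinuous as an infimum of continuous functions, and lower semicontinuous by (W2). It is infinite outside $\M_*$. Taking $z$ to be the oriented unit normal shows that it is locally bounded on $\M_*$, uniformly in $x'$. By (W3), $W_0$ is $p$-admissible.

\emph{Compactness and lower bound.}
Let the energies be bounded, and let $f_k$ have mean zero. By (W2), along a subsequence $f_k\rightharpoonup f$ in $W^{1,p}$, $\partial_3f_k\to0$ in $L^p$, and $\nabla'f_k$ generates a Young measure $\mu$ on $\Omega_1$. Then $\nu[f_k]$ converges to the $x_3$-average $\nu$ of $\mu$. Since $f$ is independent of $x_3$, the barycenter of $\nu$ is $\nabla'f$.

A quasiconvex function on $\R^{3\times2}$ is also quasiconvex as a function of the first two columns of a $3\times3$ matrix. So $\mu$, and hence $\nu$, satisfies Jensen's inequality for quasiconvex functions of $p$-growth. By the Kinderlehrer--Pedregal theorem~\cite{KP}, $\nu\in\GY^p$. Lower semicontinuity for Young measures gives
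\[
\liminf_kE_{\e_k}[f_k]\ge\liminf_k\int_{\Omega_1}W_0(x',\nabla'f_k)\ge\mathcal E_0[\nu].
\]
In particular, $\nu$ is nondegenerate. This proves (i) and (ii).

\emph{Recovery sequence.}
Apply Theorem~\ref{thm:imm}(i) with $\Phi=W_0$. The weak* topology on Young measures is metrizable, so by a diagonal argument it suffices to treat $\nu=\delta_{\nabla u}$ for a smooth immersion $u$.

The vectors $b$ with $\det(\nabla u|b)>0$ are those of the form
\[
b(x',y)=y_1\partial_1u+y_2\partial_2u+e^{y_3}\,\partial_1u\times\partial_2u,\qquad y\in\R^3.
\]
The function $\widetilde W(x',y)=W(x',(\nabla u|b(x',y)))$ is Carath\'eodory and is bounded for bounded $y$. Its infimum over $y$ is $W_0(x',\nabla u)$.

Minimizing over larger and larger finite subsets of a countable dense set gives a simple function $y(x')$ for which $\int\widetilde W(x',y(x'))$ is arbitrarily close to $\int W_0(x',\nabla u)$. By mollification and dominated convergence, $y$ can be taken smooth.

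Put $b=b(x',y(x'))$ and $f_\e=u+\e x_3b$. Then $\nabla_\e f_\e\to(\nabla u|b)$ uniformly. Hence $\nu[f_\e]\to\delta_{\nabla u}$ and $E_\e[f_\e]\to\int\widetilde W(x',y(x'))$. A further diagonal argument, together with (ii), proves (iii).
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:inj}]
The energy $\mathcal E_0[\nu^*]$ is finite because $\nu^*$ is compactly supported in $\M_*$. Suppose that a subsequence of $f_k$ has bounded energy. As above, after subtracting constants, $f_k\rightharpoonup\iota(x')$ in $W^{1,p}$ and $\partial_3f_k\to0$ in $L^p$.

Compose $f_k$ with the invertible matrix that takes $\nu^*$ back to $\nu^A$, and restrict to $Q'\times(-\frac12,\frac12)$ for a square $Q'\subset\Omega$. The resulting maps satisfy the hypotheses of Proposition~\ref{prop:cross} with $n=2$, $m=N=3$ and $p>1=d$. This contradicts their injectivity.
\end{proof}

\end{document}
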